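# Path spaces of two-level manifolds: a sharp criterion and the existence of tame atlases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Weber proved that the path spaces of a tame two-level Hilbert manifold with compact inclusion of levels are $C^1$ Hilbert manifolds. They asked whether compactness and tameness are needed. We give a necessary and sufficient condition on an atlas for its path spaces to be naturally $C^k$ manifolds, $1\le k\le\infty$. The criterion holds for arbitrary Banach pairs, without compactness. For $k=1$ it is strictly weaker than tameness, and it can fail for smooth atlases. On the other hand, every separable metrizable two-level Hilbert manifold of class at least $C^3$ has a compatible tame atlas. In the smooth case the resulting set of paths depends on the atlas, but its diffeomorphism type does not.

## 1. Introduction

### 1.1 Previous results

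Let $E_2\subset E_1$ be nonzero real Banach spaces with continuous dense inclusion and norms $|\cdot|_2$, $|\cdot|_1$. For $U\subset E_1$ write $U_2=U\cap E_2$. A map $\phi:U\to E_1$ on an open set is *two-level $C^r$* if it is $C^r$ and restricts to a $C^r$ map $U_2\to E_2$. A *two-level $C^r$ atlas* is an atlas with such transition maps.

Frauenfelder and Weber call a two-level $C^2$ map *tame* if every point of $U$ has an $E_1$-neighbourhood on which
$$|d^2\phi(y)(\xi,\eta)|_2\le\kappa\big(|\xi|_1|\eta|_2+|\xi|_2|\eta|_1+|y|_2|\xi|_1|\eta|_1\big),\qquad y,\xi,\eta\in E_2. \tag{1}$$

**Theorem** ([FW, Theorem A]). *Suppose that $E_1,E_2$ are Hilbert spaces, the inclusion is compact, and $X$ has an atlas with tame transition maps. Then the space $\mathcal P$ of $W^{1,2}(\mathbb R,E_1)\cap L^2(\mathbb R,E_2)$-paths between two points, and its weak tangent bundle $\mathcal E$, are $C^1$ Hilbert manifolds.*

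To my knowledge this is the best previous result. The subsequent work [FW2] on the linearised Floer equation takes place in a single chart. Manifolds of paths in infinite-dimensional manifolds with only one level are constructed in [GP, PT, Pi]; see also [Kr].

Three questions are left open in [FW].

1. Does the theorem hold without compactness of the inclusion?
2. Does it hold for general, non-tame, two-level manifolds?
3. Can one define an exponential map on a general two-level manifold?

### 1.2 Setting

Fix $1\le p<\infty$. An *interval* is a closed subinterval of $\bar{\mathbb R}=[-\infty,\infty]$ with nonempty interior. Put
$$W(I)=W^{1,p}(I,E_1)\cap L^p(I,E_2),\qquad \|u\|^p=\int_I\big(|\dot u|_1^p+|u|_2^p\big),\qquad W=W(\bar{\mathbb R}).$$
The *trace space* is $E_*=\{u(0):u\in W\}$, with the quotient norm $|\cdot|_*$. For Hilbert spaces and $p=2$ it is the interpolation space halfway between $E_1$ and $E_2$.

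Our manifolds are modelled on a Banach space $F$ with continuous inclusions $E_*\subset F\subset E_1$ and with $E_2$ dense in $F$. The setting of [FW] is $F=E_1$, $p=2$.

Let $U\subset F$ be open and $0\le k\le\infty$. A $C^1$ map $\phi:U\to F$ is *$k$-admissible* if:

- each $d\phi(y)$ extends boundedly to $E_1$, and $d\phi:U\to\mathcal L(E_1)$ is $C^k$;
- $\phi$ restricts to a $C^k$ map $U_2\to E_2$.

For $F=E_1$, every two-level $C^{k+1}$ map is $k$-admissible.

Let $X$ be a Hausdorff space with an atlas of charts $\psi:V_\psi\to F$ whose transition maps are $k$-admissible. Let $X_2$ be the set of points with coordinates in $E_2$, and fix $x_\pm\in X_2$. Let $\mathcal C$ be the space of continuous maps $u:\bar{\mathbb R}\to X$ with $u(\pm\infty)=x_\pm$, with the compact-open topology. If $I\ne\bar{\mathbb R}$ is an interval and $u(I)\subset V_\psi$, put
$$r_{\psi,I}(u)=\begin{cases}\psi\circ u|_I&\text{if $I$ is bounded},\\ \psi\circ u|_I-\psi(x_\pm)&\text{if }\pm\infty\in I.\end{cases}$$

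The *path space* $\mathcal P$ consists of those $u\in\mathcal C$ for which every $t\in\bar{\mathbb R}$ has an interval neighbourhood $I$ and a chart $\psi$ with $r_{\psi,I}(u)\in W(I)$. The extended derivatives $d\phi$ define a vector bundle $T_1X$ with fibre $E_1$. The *weak tangent bundle* $\mathcal E\to\mathcal P$ has as fibre over $u$ the $L^p$ sections of $u^*T_1X$.

Call a $C^k$ Banach manifold structure on $\mathcal P$ *natural* if each $r_{\psi,I}$ has open domain in $\mathcal P$ and is a $C^k$ submersion to $W(I)$. Here a submersion is a $C^k$ map with a local $C^k$ section through every point of its domain.

### 1.3 The condition

For $\eta=(\eta_1,\dots,\eta_j)\in E_2^j$ put
$$P(\eta)=\prod_i|\eta_i|_*,\qquad S(\eta)=\sum_i|\eta_i|_2\prod_{l\ne i}|\eta_l|_*,$$
with $P=1$ and $S=0$ if $j=0$. For $x\in E_*$ let $D_\delta(x)=\{y\in E_2:|y-x|_*<\delta\}$.

Let $U\subset F$ be open, let $Y$ be a Banach space, and let $f:U_2\to Y$ be $C^k$. For integers $0\le j\le k$ consider two conditions. In both, $\delta$ is taken so small that $D_\delta(x)\subset U$.

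**$(T_j)$** For every $x\in U\cap E_*$ and $\varepsilon>0$ there are $\delta,C>0$ such that, for all $y,z\in D_\delta(x)$ and $\eta\in E_2^j$,
$$|(d^jf(y)-d^jf(z))\eta|\le\varepsilon S(\eta)+C(1+|y|_2+|z|_2)P(\eta).$$

**$(B_j)$** For every $x\in U\cap E_*$ there are $\delta,C>0$ such that, for all $y\in D_\delta(x)$ and $\eta\in E_2^j$,
$$|d^jf(y)\eta|\le C\big(S(\eta)+(1+|y|_2)P(\eta)\big).$$

We call $f$ **trace-tame of order $k$** if $(T_j)$ holds for all integers $0\le j\le k$. For transition maps we take $Y=E_2$.

By Lemma 1 below, order $\infty$ is equivalent to all the $(B_j)$, and order $1$ is equivalent to the single condition
$$|(d\phi(y)-d\phi(z))\eta|_2\le\varepsilon|\eta|_2+C(1+|y|_2+|z|_2)|\eta|_* .$$
Since (1) implies $(B_2)$, the same lemma shows that tame maps are trace-tame of order $1$.

### 1.4 New results

**Theorem A.** *Let $1\le k\le\infty$, and let $X$ be connected with a $k$-admissible atlas. Then $\mathcal P$ has a natural $C^k$ structure if and only if all transition maps are trace-tame of order $k$.*

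*In that case the atlas determines a natural structure modelled on $W$. For this structure, $\mathcal E\to\mathcal P$ is a $C^k$ vector bundle with fibre $L^p(\mathbb R,E_1)$, and the inclusion $\mathcal P\to\mathcal C$ is a weak homotopy equivalence.*

Connectedness is used only for "only if". Theorem A answers Question 1 affirmatively.

**Theorem B.** *Let $p=2$ and $(E_1,E_2)=(W^{1,2}(S^1),W^{2,2}(S^1))$. Each of the following occurs for some two-level $C^\infty$ diffeomorphism $\phi$ of $E_1$ fixing $0$.*

1. *$\phi$ is a quadratic polynomial, and $\phi\circ u\notin W$ for some $u\in W$.*
2. *$\phi$ is a quadratic polynomial, $\phi^{\pm1}$ are trace-tame of order $\infty$, and $\phi$ is not tame.*
3. *For a prescribed integer $k\ge1$, the map $u\mapsto\phi\circ u$ is a $C^{k-1}$ diffeomorphism of $W([-1,1])$ (a homeomorphism if $k=1$) but is not $C^k$.*

So for a given atlas the answer to Question 2 is negative: even the notion of a $W$-path depends on the chart. The answer becomes positive if one may choose the atlas.

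**Theorem C.** *Let $F=E_1$ be a Hilbert space. Let $X$ be separable and metrizable, with a two-level $C^{r+1}$ atlas $\mathcal A$, where $2\le r\le\infty$.*

1. *There is a two-level $C^r$ diffeomorphism $\Lambda$ from an open neighbourhood of the diagonal in $X\times X$ onto an open subset of $TX$, with $\Lambda(c,x)\in T_cX$ and $\Lambda(c,c)=0$.*
2. *There is an atlas $\mathcal A'$ such that $\mathcal A\cup\mathcal A'$ is a two-level $C^r$ atlas, and the transition maps of $\mathcal A'$ are tame and trace-tame of order $r-1$.*

The map $\Lambda^{-1}$ is a two-level local addition. It supplies the substitute for the exponential map sought in Question 3.

**Corollary D.** *In Theorem C let $E_1,E_2$ be separable Hilbert spaces and $p=2$. Then the spaces $\mathcal P$ and $\mathcal E$ defined by $\mathcal A'$ are $C^{r-1}$ Hilbert manifolds. If $r=\infty$, all two-level $C^\infty$ atlases on $X$ that are trace-tame of order $\infty$ and have $x_\pm\in X_2$ give diffeomorphic path spaces.*

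Theorem C loses one derivative. I do not know whether a two-level atlas that is only $C^2$ always has a $C^2$-compatible tame atlas.

**Sources of the methods.** The necessity of growth conditions for superposition operators between Lebesgue spaces goes back to Krasnosel'skii (see [AZ]). Localising in the trace space is standard for quasilinear parabolic equations [PS]. Building path charts from a subdivision, without an exponential map, is in the spirit of [Kr, PT]. The proof of Theorem C adapts the rescaling $\phi(sy)/s$, the usual proof of homotopy invariance of bundles, and the finite-rank corrections used for Fredholm structures [ET].

## 2. Preliminaries

We use the following standard facts about $W(I)$.

Translations, reflections and multiplication by bounded Lipschitz functions are bounded operations. A continuous $E_1$-valued path that is of class $W$ on each of finitely many consecutive intervals is of class $W$ on their union. Hence reflection and cut-off give bounded linear extension operators $W(I)\to W$, with support in any prescribed neighbourhood of $I$.

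Mollification and cut-off show that $C_c^\infty(\mathbb R,E_2)$ is dense in $W$. Translation invariance gives $|u(t)|_*\le\|u\|$ for $u\in W$. It follows that $E_2\subset E_*\subset E_1$ are continuous dense inclusions and that
$$W(I)\subset C(I,E_*)\quad\text{continuously},$$
with $u=0$ at infinite endpoints. In particular $u(I)$ is compact in $E_*$, and $W(I,U)=\{u\in W(I):u(I)\subset U\}$ is open for open $U\subset F$.

We also use the omega lemma [AMR, §2.4]: if $g:U\to Y$ is $C^k$ and $I$ is compact, then $u\mapsto g\circ u$ is a $C^k$ map $C(I,U)\to C(I,Y)$.

**Lemma 1.** *Whenever $f$ has the required continuous derivatives:*

*(a) $(B_{j+1})\Rightarrow(T_j)$.*

*(b) $(T_0)\Leftrightarrow(B_0)$, and $(T_1)\Rightarrow(B_1)$.*

*(c) For $j\ge2$, $(T_{j-1})$ and $(T_j)$ together imply $(B_j)$.*

*Proof.* (a) Integrate $(B_{j+1})$ along the segment from $z$ to $y$ in the convex set $D_\delta(x)$. This gives
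$$|(d^jf(y)-d^jf(z))\eta|\le C\big(2\delta S(\eta)+(1+2\delta)(1+|y|_2+|z|_2)P(\eta)\big).$$
Now shrink $\delta$.

(b) The implication $(B_0)\Rightarrow(T_0)$ is the triangle inequality. For the other two, fix $z\in D_\delta(x)$, and for $j=1$ use $df(z)\in\mathcal L(E_2,Y)$.

(c) Let both hypotheses hold with $\varepsilon=1$ on $D_{2\delta}(x)$, and let $y\in D_\delta(x)$. By homogeneity assume $|\eta_i|_*=1$ for all $i$, and write $\eta=(\eta',\eta_j)$. Then
$$\delta\,d^jf(y)\eta=\big(d^{j-1}f(y+\delta\eta_j)-d^{j-1}f(y)\big)\eta'-\int_0^\delta\big(d^jf(y+s\eta_j)-d^jf(y)\big)\eta\,ds .$$
Since $S(\eta)=S(\eta')+|\eta_j|_2$, both terms on the right are bounded by a constant times $S(\eta)+1+|y|_2$. ∎

## 3. Superposition operators

**Theorem 2.** *Let $U\subset F$ be open, let $f:U_2\to Y$ be $C^k$ with $0\le k\le\infty$, and let $I$ be bounded. Put $N(u)=f\circ u$.*

*(a) $N$ is a $C^k$ map $W(I,U)\to L^p(I,Y)$ if and only if $f$ is trace-tame of order $k$.*

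*(b) If $N$ merely maps $W(I,U)$ into $L^p(I,Y)$, then $(T_0)$ holds.*

*(c) If $k\ge1$, $0\in U$ and $f(0)=0$, the "if" part of (a) also holds for unbounded $I$.*

### Sufficiency in (a) and (c)

We may assume $k<\infty$. By Lemma 1, $(B_j)$ holds for all $j\le k$. Define
$$\big(N_j(u)v\big)(t)=d^jf(u(t))\big(v_1(t),\dots,v_j(t)\big),\qquad v\in W(I)^j,$$
so that $N_0=N$. These functions are strongly measurable. The embedding $W(I)\subset C(I,E_*)$ gives a constant $c$ with
$$\|S(v)\|_{L^p}+\|P(v)\|_{L^\infty}\le c\prod_i\|v_i\|. \tag{2}$$

*Boundedness.* Since $u(I)$ is compact in $E_*$, the estimate $(B_j)$ holds along $u$ with a single constant. For $j\ge1$, $P$ is at most a constant times $S$. So (2) shows that $N_j(u)$ is a bounded $j$-linear map into $L^p(I,Y)$.

For $j=0$ we get $|f(u)|\le C(1+|u|_2)$, which suffices for bounded $I$. In case (c) we also have $|f(y)|\le C|y|_2$ for small $|y|_2$, hence $|f(u)|\le C'|u|_2$ almost everywhere.

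*A pointwise claim.* Let $1\le j\le k$, $y\in U_2$ and $\varepsilon>0$. For all $z$ sufficiently close to $y$ in $E_2$,
$$|(d^jf(y)-d^jf(z))\eta|\le\varepsilon S(\eta)\quad\text{for all }\eta\in E_2^j. \tag{3}$$
To see this, normalise $|\eta_i|_*=1$. By $(T_j)$ at $x=y$, the left side is at most $\frac\varepsilon2S(\eta)+M$, with $M$ independent of $\eta$ and of $z$ near $y$. This proves (3) when $S(\eta)\ge2M/\varepsilon$. Otherwise the left side is at most
$$\|d^jf(y)-d^jf(z)\|\,(2M/\varepsilon)^{j-1}S(\eta),$$
and (3) follows from continuity of $d^jf$ on $U_2$.

*Continuity.* Let $u_n\to u$ in $W(I,U)$. It suffices to prove $N_j(u_n)\to N_j(u)$ along a subsequence. So we may assume that, almost everywhere, $u_n(t)\to u(t)$ in $E_2$ and $|u_n|_2,|u|_2\le g$ for some $g\in L^p(I)$.

The convergence $u_n\to u$ is uniform in $E_*$, and $u(I)$ is compact. Hence for large $n$ the constants in $(B_j)$, and in $(T_j)$ for the pairs $(u(t),u_n(t))$, can be chosen independently of $t$ and $n$. If $k=0$, dominated convergence finishes the proof.

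Let $1\le j\le k$ and $\varepsilon>0$. Let $A_n$ be the set of times at which (3) fails for $(y,z)=(u(t),u_n(t))$. It is measurable, since (3) is a closed condition on $(y,z)$. By the claim, $1_{A_n}\to0$ almost everywhere. Using (3) off $A_n$, $(T_j)$ on $A_n$, and (2), we obtain
$$\|N_j(u_n)-N_j(u)\|\le c\big(\varepsilon+C\|(1+2g)1_{A_n}\|_{L^p}\big).$$
For bounded $I$ the last norm tends to $0$ by dominated convergence. In case (c), the claim at $y=0$ with $\varepsilon/2$ gives $\rho>0$ with $A_n\subset\{g\ge\rho\}$, up to null sets. This set has finite measure, so dominated convergence again applies. Since $\varepsilon$ is arbitrary, $N_j$ is continuous in operator norm.

*Differentiability.* For $j<k$ and small $h\in W(I)$ we have, almost everywhere,
$$\big(N_j(u+h)-N_j(u)\big)v-N_{j+1}(u)(v,h)=\int_0^1\big(N_{j+1}(u+sh)-N_{j+1}(u)\big)(v,h)\,ds .$$
By Minkowski's inequality and continuity of $N_{j+1}$, the $L^p$ norm of this is $o(\|h\|)\prod\|v_i\|$. Hence $dN_j=N_{j+1}$, and $N$ is $C^k$.

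### Necessity in (a)

We test $N$ on paths that pause at a given point for a suitably chosen time. By rescaling, assume $I=[-1,1]$. For each $\zeta\in E_*$ choose $w_\zeta\in W$ with $w_\zeta(0)=\zeta$ and $\|w_\zeta\|\le2|\zeta|_*$.

Fix $x\in U\cap E_*$. Choose $a<0<b$ with $w_x([a,b])\subset U$ and $w_x(a),w_x(b)\in E_2$. Let $\gamma$ be $w_x|_{[a,b]}$, continued by constants. Then $\gamma(0)=x$, and $\gamma\in W(J,U)$ for every bounded interval $J$.

For $0<\tau<1$ let $\pi_\tau(t)$ equal $t$ for $t\le0$, equal $0$ on $[0,\tau]$, and equal $t-\tau$ for $t\ge\tau$. For $y\in E_2$ put
$$u_y=(\gamma+w_{y-x})\circ\pi_\tau\in W(I).$$
This path equals $y$ on $[0,\tau]$. Estimating on the three pieces gives
$$\|u_y-\gamma\|\le4|y-x|_*+\tau^{1/p}|y|_2+\omega(\tau), \tag{4}$$
where $\omega(\tau)=\|\gamma\|_{W([0,\tau])}+\|\gamma(\cdot-\tau)-\gamma\|_{W([\tau,1])}$ tends to $0$ as $\tau\to0$.

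Let $j\le k$ and $\varepsilon>0$. Choose $\rho>0$ such that the $\rho$-ball about $\gamma$ lies in $W(I,U)$ and $\|d^jN(u)-d^jN(u')\|\le3^{-j}\varepsilon$ on it. Choose $\delta\in(0,1)$ with $5\delta+\omega(\tau)<\rho$ for all $\tau\le\delta^p$.

Given $y,z\in D_\delta(x)$ and $\eta$ with all $|\eta_i|_*=1$, define $\tau$ by
$$\tau^{-1/p}=S(\eta)+\delta^{-1}(1+|y|_2+|z|_2).$$
By (4), $u_y$ and $u_z$ lie in the $\rho$-ball. The paths $v_i=w_{\eta_i}\circ\pi_\tau$ satisfy $\|v_i\|\le2+\tau^{1/p}|\eta_i|_2\le3$.

Let $\mu:L^p(I,Y)\to Y$ be the mean value over $[0,\tau]$. Its norm is at most $\tau^{-1/p}$. For small $s_i$ we have $\mu N(u_y+\sum s_iv_i)=f(y+\sum s_i\eta_i)$. Differentiating gives $\mu(d^jN(u_y)v)=d^jf(y)\eta$, and likewise for $z$. Therefore
$$|(d^jf(y)-d^jf(z))\eta|\le\varepsilon\tau^{-1/p}=\varepsilon S(\eta)+\varepsilon\delta^{-1}(1+|y|_2+|z|_2).$$
By homogeneity this is $(T_j)$.

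### Proof of (b)

Keep this notation and suppose that $(B_0)$ fails at $x$. Let the $E_*$-ball of radius $\rho$ about $x$ lie in $U$. For $n\ge1$ consider the path from $x$ to $y_n$ given by
$$\alpha_n(t)=w_x\big(\min(t,s_n-t)\big)+\frac t{s_n}\,w_{y_n-x}(t-s_n),\qquad0\le t\le s_n.$$
Choose first $s_n\le2^{-n-2}$ small, and then $y_n\in E_2$ close to $x$ in $E_*$, so that
$$\|\alpha_n\|\le2^{-n},\qquad\sup_t|\alpha_n(t)-x|_*<2^{-n}\rho,\qquad|f(y_n)|\ge4^n(1+|y_n|_2).$$
Form a loop at $x$ by following $\alpha_n$, pausing at $y_n$ for time $4^{-np}(1+|y_n|_2)^{-p}$, and following $\alpha_n$ backwards.

Run these loops one after another, starting at time $-1$. They accumulate at a time $T<0$, from which we continue with $\gamma(t-T)$. The resulting path $u$ is continuous in $E_*$, and the $W$-norms of its pieces are summable. So $u\in W(I,U)$. Each pause contributes at least $1$ to $\int|f\circ u|^p$, a contradiction. ∎

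**Corollary 3.** *If $\phi:U\to F$ is $k$-admissible, Theorem 2 holds for $\Phi(u)=\phi\circ u$ with the target $W(I)$ in place of $L^p(I,E_2)$.*

*Proof.* The identity $\frac d{dt}(\phi\circ u)=d\phi(u)\dot u$ holds for smooth $E_2$-valued $u$. By density it holds for all $u\in W(I,U)$. By the omega lemma, $u\mapsto d\phi(u)\dot u$ is a $C^k$ map into $L^p(I,E_1)$. Finally, $v\mapsto(\dot v,v)$ identifies $W(I)$ with a closed subspace of $L^p(I,E_1)\times L^p(I,E_2)$. ∎

## 4. Proof of Theorem A

In §§4.1–4.3 we assume that all transition maps are trace-tame of order $k$. This property and admissibility are unchanged when charts are translated by vectors of $E_2$.

### 4.1 Families of paths

Let $M$ be open in a Banach space. A continuous map $\gamma:M\to\mathcal C$ is a *$C^k$ family* if, for all $m\in M$ and $t\in\bar{\mathbb R}$, there are a chart $\psi$ and an interval neighbourhood $I$ of $t$ such that $r_{\psi,I}\circ\gamma$ is defined and $C^k$ into $W(I)$ near $m$. The constant families are exactly the elements of $\mathcal P$.

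**Lemma 4.** *If $\gamma$ is a $C^k$ family, then every $r_{\psi,I}\circ\gamma$ is $C^k$ into $W(I)$ on its domain.*

*Proof.* Fix $m$ in the domain, which is open. Cover $I$ by the relative interiors of finitely many subintervals $J$, each with a chart $\psi'$ such that $r_{\psi',J}\circ\gamma$ is $C^k$ near $m$. The map $r_{\psi,J}\circ\gamma$ is obtained from this one by superposition with $\psi\psi'^{-1}$, translated so as to fix $0$ if $J$ is unbounded. It is $C^k$ by Corollary 3. Now sum with a Lipschitz partition of unity on $I$. ∎

### 4.2 Charts

Choose $-\infty=t_0<t_1<\dots<t_n<t_{n+1}=\infty$ with $n\ge1$, and $h>0$ with $2h<t_{i+1}-t_i$ for all $i$. Put
$$K_i=[t_i,t_{i+1}],\qquad I_0=K_0,\qquad J_i=[t_i-h,t_i],\quad I_i=J_i\cup K_i\quad(i\ge1).$$
Choose charts $\psi_0,\dots,\psi_n$ with domains $V_i$, where $x_-\in V_0$ and $x_+\in V_n$. Translate them so that $\psi_0(x_-)=0=\psi_n(x_+)$. Let $\phi_i=\psi_i\psi_{i-1}^{-1}$ and
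$$\mathcal C'=\{u\in\mathcal C:u(I_i)\subset V_i\text{ for all }i\}.$$
These sets are open and cover $\mathcal C$, even if $t_1,\dots,t_n,h$ are required to be rational.

For a function $w$ on $J_i$ define its damped reflection on $K_i$ by
$$(R_iw)(t_i+s)=\begin{cases}(1-s/h)\,w(t_i-s)&0\le s\le h,\\0&s\ge h.\end{cases}$$
For $u\in\mathcal C'$ let $u_i=\psi_i\circ u|_{I_i}$, and define
$$\Theta(u)=u_0\ \text{ on }K_0,\qquad\Theta(u)=u_i+R_i\big((u_{i-1}-u_i)|_{J_i}\big)\ \text{ on }K_i\quad(i\ge1). \tag{5}$$
By the choice of $h$, $\Theta(u)=u_{i-1}$ on $J_i$. Both formulas at $t_i$ give $u_{i-1}(t_i)$. So $\Theta(u)$ lies in the space $C_0(\mathbb R,F)$ of continuous functions vanishing at infinity.

The inverse is explicit. Given $\xi\in C_0(\mathbb R,F)$, put $u_0=\xi|_{K_0}$ and, for $i\ge1$,
$$u_i=\phi_i\circ\xi\ \text{ on }J_i,\qquad u_i=\xi+R_i\big((\phi_i\circ\xi-\xi)|_{J_i}\big)\ \text{ on }K_i. \tag{6}$$
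Let $\Omega$ be the open set of those $\xi$ for which every $\xi(J_i)$ lies in the domain of $\phi_i$ and every $u_i(I_i)$ lies in $\psi_i(V_i)$.

For $\xi\in\Omega$ each $u_i$ is continuous, and $u_{i-1}=\xi$ on $J_i$. So the paths $\psi_i^{-1}\circ u_i$ agree on overlaps and define an element of $\mathcal C'$. Formulas (5) and (6) are mutually inverse. Hence $\Theta:\mathcal C'\to\Omega$ is a homeomorphism.

By (5) and Lemma 4, $\Theta\circ\gamma$ is $C^k$ into $W$ for every $C^k$ family $\gamma$ in $\mathcal C'$. By (6) and Corollary 3, each $u_i\in W(I_i)$ is a $C^k$ function of $\xi\in\Omega\cap W$. The interiors of the $I_i$ in $\bar{\mathbb R}$ cover $\bar{\mathbb R}$, so $\Theta^{-1}|_{\Omega\cap W}$ is a $C^k$ family.

Consequently $\Theta(\mathcal P\cap\mathcal C')=\Omega\cap W$, and any two such charts differ by a $C^k$ map between open subsets of $W$. They make $\mathcal P$ a $C^k$ manifold in which all $C^k$ families are $C^k$ maps. It is Hausdorff because $\mathcal P\to\mathcal C$ is continuous.

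### 4.3 Properties

*Naturality.* The map $r_{\psi,I}$ has open domain and is $C^k$ by Lemma 4. Let $u$ be in its domain. Choose an interval neighbourhood $I'\neq\bar{\mathbb R}$ of $I$ with $u(I')\subset V_\psi$. Choose an extension operator $e:W(I)\to W$ supported in a fixed closed subset of the interior of $I'$. For $v$ near $r_{\psi,I}(u)$ put
$$\sigma(v)=\psi^{-1}\big(\psi\circ u+e(v-r_{\psi,I}(u))\big)\ \text{ on }I',\qquad\sigma(v)=u\ \text{ elsewhere}.$$
This is a $C^k$ family, hence a local $C^k$ section through $u$.

*The bundle.* Over $\mathcal P\cap\mathcal C'$, send $\zeta\in\mathcal E_u$ to the element of $L^p(\mathbb R,E_1)$ that equals $d\psi_i(u)\zeta$ on $K_i$. Two such trivialisations differ, on each nondegenerate interval $K=K_i\cap\tilde K_l$, by multiplication with
$$d(\tilde\psi_l\psi_i^{-1})\circ\psi_i\circ u\in C(K,\mathcal L(E_1)).$$
By the omega lemma this is a $C^k$ function of $u$. So the bundle transition functions are $C^k$ in operator norm.

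*Homotopy type.* McCord's theorem [Mc, Theorem 6] states that a continuous map is a weak homotopy equivalence if it is one over every member of a basis for the topology of the target. The sets $\Theta^{-1}(B)$, with $B\subset\Omega$ an open ball, form a basis of $\mathcal C$ and are contractible. Their preimages in $\mathcal P$ are homeomorphic to the convex sets $B\cap W$. These are nonempty, since $W$ is dense in $C_0(\mathbb R,F)$. So $\mathcal P\to\mathcal C$ is a weak homotopy equivalence.

### 4.4 The converse

Now assume only that $X$ is connected and that $\mathcal P$ has a natural $C^k$ structure. Let $I=[-1,1]$.

First, every $v\in W(I,\psi(V_\psi))$ equals $r_{\psi,I}(u)$ for some $u\in\mathcal P$. To see this, extend $v$ slightly beyond $I$ and stop it at times when it lies in $E_2$. By connectedness, the two endpoints can be joined to $x_\pm$ by finite chains of coordinate balls. Consecutive balls share a point of $X_2$, since $X_2$ is dense. Joining these points by coordinate segments, with a pause at each vertex, gives $u$.

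Let $\phi=\psi'\psi^{-1}$ have domain $U$, and let $v\in W(I,U)$. Take a local section $\sigma$ of $r_{\psi,I}$ defined near $v$. There $\Phi=r_{\psi',I}\circ\sigma$, so $\Phi$ is $C^k$. By Corollary 3, $\phi$ is trace-tame of order $k$. This proves Theorem A. ∎

**Remark (the Floer section).** Let $X$ satisfy the equivalent conditions of Theorem A. Let $Z$ be a section of $T_1X$ over $X_2$ with $Z(x_\pm)=0$ and with $C^k$ local representatives $Z_\psi:\psi(V_\psi)\cap E_2\to E_1$. Then $u\mapsto\dot u+Z(u)$ is a $C^k$ section of $\mathcal E$ if and only if all $Z_\psi$ are trace-tame of order $k$. In coordinates the section is $v\mapsto\dot v+Z_\psi\circ v$, so this follows from Theorem 2 and the local sections just used.

**Remark (the role of $F$).** Take $p>2$, $E_1=L^p(S^1,\mathbb R^n)$, $E_2=W^{1,p}(S^1,\mathbb R^n)$ and $F=C^0(S^1,\mathbb R^n)$. The usual transition maps of the loop space of an oriented smooth $n$-manifold satisfy all $(B_j)$, by the product rule. So Theorem A also covers the classical manifolds of $W^{1,p}$ cylinders in Floer theory, for which there is no manifold at level $E_1$.

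## 5. Proof of Theorem B

By Fourier series we may take $E_1=\ell^2$, with orthonormal basis $(e_m)_{m\ge1}$, and $|x|_2^2=\sum m^2x_m^2$. The minimum of $\int_{\mathbb R}(\dot u^2+m^2u^2)$ subject to $u(0)=1$ is $2m$, attained at $e^{-m|t|}$. Hence
$$|x|_*^2=2\sum m\,x_m^2.$$

Let $a_n=4^n$, and let $b_n$ be distinct odd integers. Each example is $\phi=\mathrm{id}+Q$, where $Q$ depends only on the coordinates $x_{a_n}$ and takes values in the closed span of the $e_{b_n}$. Thus $\phi^{-1}=\mathrm{id}-Q$.

For the first two examples take $Q(x)=\beta(x,x)$, where $\beta(\xi,\eta)=\sum\xi_{a_n}\eta_{a_n}e_{b_n}$. This bilinear map is bounded on $E_1$.

**1.** Let $b_n=a_n^2+1$. Then $|\beta(\xi,\eta)|_2\le2|\xi|_2|\eta|_2$, so $\phi^{\pm1}$ are two-level $C^\infty$. The path
$$u(t)=\sum_n n^{-1}a_n^{-1/2}e^{-a_n|t|}e_{a_n}$$
has $\|u\|^2=2\sum n^{-2}<\infty$. But
$$\int_{\mathbb R}|Q(u)|_2^2\,dt=\sum_n\frac{b_n^2}{2n^4a_n^3}=\infty .$$

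**2.** Let $b_n=a_n^{3/2}+1$. Then $|\beta(\xi,\eta)|_2\le2|\xi|_2|\eta|_*$. This gives $(B_j)$ for $\phi^{\pm1}$ and all $j$. However, (1) with $y=0$ and $\xi=\eta=e_{a_n}$ would require $b_n\le\kappa a_n$ for all $n$, which is false.

**3.** Let $b_n=2^{a_n}+1$, choose $0\ne g\in C_c^\infty((1,2))$, and put
$$Q(x)=\sum_n b_n^{-1}a_n^{(2-k)/4}\,g\big(a_n^{3/4}x_{a_n}\big)\,e_{b_n}.$$
On $E_1$ the series and all its derivatives converge uniformly, by the growth of $b_n$. On each bounded subset of $E_2$ only finitely many terms are nonzero, since $|a_n^{3/4}x_{a_n}|\le a_n^{-1/4}|x|_2$. So $\phi^{\pm1}$ are two-level $C^\infty$.

For $1\le j\le k$ we have $(2-k+3j)/4\le(j+1)/2$. Therefore
$$|d^jQ(y)\eta|_2^2\le C\sum_n a_n^{j+1}\prod_i(\eta_i)_{a_n}^2\le C|\eta_1|_2^2\prod_{i\ge2}|\eta_i|_*^2 .$$
Thus $(B_1),\dots,(B_k)$ hold, and $\phi^{\pm1}$ are trace-tame of order $k-1$.

To see that $(T_k)$ fails at $x=0$, choose $s$ with $g^{(k)}(s)\ne0$. Take $y_n=sa_n^{-3/4}e_{a_n}$, $z=0$ and all $\eta_i=e_{a_n}$. Then $|y_n|_*\to0$, and
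$$|(d^k\phi(y_n)-d^k\phi(0))\eta|_2=|g^{(k)}(s)|\,a_n^{(k+1)/2}.$$
On the other hand,
$$S(\eta)=k\,2^{(k-1)/2}a_n^{(k+1)/2},\qquad(1+|y_n|_2)P(\eta)=O\big(a_n^{k/2+1/4}\big).$$
This contradicts $(T_k)$ for small $\varepsilon$. Corollary 3 finishes the proof. ∎

## 6. Proof of Theorem C

Convex combinations of charts need not be locally invertible on level two, so we use compositions instead. We first construct $\Lambda$. The new charts are then essentially $x\mapsto\Lambda(c(x),x)$, where the centre $c(x)$ is a level-two point that depends differentiably on the level-one point $x$.

Throughout this section, open sets and germs refer to the level-one topology. The spaces $X\times X$ and $TX$ are two-level $C^r$ manifolds, with charts $\psi\times\psi'$ and $T\psi$.

Open subsets of $X$ admit $C^r$ partitions of unity, being paracompact manifolds modelled on a separable Hilbert space [La, II §3]. Choose a locally finite cover $(V_n)_{n\ge1}$ by domains of restrictions $\psi_n$ of charts of $\mathcal A$. Choose $C^r$ functions $\chi_n:X\to[0,1]$ with $\operatorname{supp}\chi_n\subset V_n$, such that every point has a neighbourhood on which some $\chi_n$ is identically $1$.

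### Step 1: the map $\Lambda$

On $V_a\times V_a$ put
$$\ell_a(c,x)=d\psi_a(c)^{-1}\big(\psi_a(x)-\psi_a(c)\big)\in T_cX .$$
In coordinates this is $(y,z)\mapsto(y,z-y)$, so it is a two-level diffeomorphism onto an open set.

For $s\in[0,1]$ define fibre-preserving maps near the zero section of $TX$ over $V_a\cap V_b$ by
$$g^{ab}_s(v)=s^{-1}\ell_a\ell_b^{-1}(sv)\quad(s>0),\qquad g^{ab}_0=\mathrm{id}.$$
Let $\phi=\psi_a\psi_b^{-1}$. Read from the chart $T\psi_b$ to the chart $T\psi_a$, this map is
$$(y,w)\longmapsto\Big(\phi(y),\ \int_0^1d\phi(y+tsw)\,w\,dt\Big),$$
also for $s=0$. The formula is defined on the open set of $(s,y,w)$ for which the segment $[y,y+sw]$ lies in the domain of $\phi$. There it is jointly $C^r$ on both levels.

For a $C^r$ function $\sigma:X\to[0,1]$, let $g^{ab}_\sigma$ act on $T_cX$ as $g^{ab}_{\sigma(c)}$. This map is two-level $C^r$ and fixes the zero section. As germs at points of the zero section or of the diagonal,
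$$g^{ab}_\sigma g^{bd}_\sigma=g^{ad}_\sigma,\qquad g^{aa}_\sigma=\mathrm{id},\qquad\ell_a=g^{ab}_1\ell_b .$$
In particular $g^{ab}_\sigma$ is a germ of a two-level diffeomorphism, with inverse $g^{ba}_\sigma$.

Put $\sigma_0=1$ and $\sigma_n=\prod_{m\le n}(1-\chi_m)$. Along the zero section over $V_a$ define germs
$$h^a_n=\begin{cases}g^{an}_{\sigma_n}\,g^{na}_{\sigma_{n-1}}&\text{over }V_a\cap V_n,\\ \mathrm{id}&\text{over }V_a\setminus\operatorname{supp}\chi_n.\end{cases}$$
The two definitions agree where both apply, because $\sigma_n=\sigma_{n-1}$ there. Over $V_a\cap V_b$ we have
$$h^a_n\,g^{ab}_{\sigma_{n-1}}=g^{ab}_{\sigma_n}\,h^b_n .$$
Indeed, over $V_n$ both sides equal $g^{an}_{\sigma_n}g^{nb}_{\sigma_{n-1}}$, and off $\operatorname{supp}\chi_n$ the identity is trivial.

By induction, the germs $\Lambda^a_n=h^a_n\cdots h^a_1\ell_a$ satisfy
$$\Lambda^a_n=g^{ab}_{\sigma_n}\Lambda^b_n .$$
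Every point of $X$ has a neighbourhood over which $\sigma_n=0$ and $h^a_n=\mathrm{id}$ for all large $n$. There $\Lambda^a_n$ is eventually independent of both $n$ and $a$.

We thus have an open cover $(N_\nu)$ of $X$ and two-level diffeomorphisms $\Lambda_\nu$, defined near the diagonal of $N_\nu$, whose germs agree along the diagonal. Choose a locally finite closed cover $Z_\nu\subset N_\nu$. Let $\mathcal O$ be the set of $(c,x)$ near which all $\Lambda_\nu$ with $c\in Z_\nu$ are defined and agree.

The set $\mathcal O$ contains the diagonal. It is open because, for $c'$ near $c$, the relation $c'\in Z_\nu$ implies $c\in Z_\nu$. The common value defines a local two-level diffeomorphism $\Lambda:\mathcal O\to TX$. It preserves fibres and agrees with a single $\Lambda_\nu$ on each fibre, so it is injective. This proves part 1.

### Step 2: the centre map

Shrink $\mathcal O$ so that $(c,x)\in\mathcal O$ and $x\in\operatorname{supp}\chi_n$ imply $c\in V_n$. This is possible by local finiteness.

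Call a map from an open set $N\subset X$ to $X$ *regular* if it is $C^r$ from $N$, with its level-one structure, into $X_2$, with its level-two structure, and its derivative has finite rank at every point.

**Claim.** *There is a regular map $c:X\to X$ with $(c(x),x)\in\mathcal O$ for all $x$.*

Choose a metric $\operatorname{dist}$ on $X$ and a continuous function $\varepsilon>0$ such that $\operatorname{dist}(c,x)<\varepsilon(x)$ implies $(c,x)\in\mathcal O$. Starting with $c_0=\mathrm{id}$, we construct $C^r$ maps $c_n:X\to X$ with $\operatorname{dist}(c_n,c_{n-1})<2^{-n}\varepsilon$.

Suppose $c_{n-1}$ has been constructed. Then $(c_{n-1}(x),x)\in\mathcal O$ for all $x$, so the open set $D=c_{n-1}^{-1}(V_n)$ contains $\operatorname{supp}\chi_n$. Put $g=\psi_n\circ c_{n-1}$ on $D$. The set
$$\big\{(x,e)\in D\times\psi_n(V_n):\ \operatorname{dist}\big(\psi_n^{-1}(e),c_{n-1}(x)\big)<2^{-n}\varepsilon(x)\big\}$$
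is an open neighbourhood of the graph of $g$. Hence it contains $\{(x,e):|e-g(x)|_1<\rho(x)\}$ for some continuous $\rho>0$ on $D$.

Since $E_2$ is dense, the open sets $\{x\in D:|e-g(x)|_1<\rho(x)\}$ with $e\in E_2$ cover $D$. A subordinate partition of unity gives a locally finite sum $q=\sum\theta_\nu e_\nu$, with $e_\nu\in E_2$ and $|q-g|_1<\rho$. Define
$$c_n=\psi_n^{-1}\circ\big((1-\chi_n)g+\chi_nq\big)\ \text{ on }D,\qquad c_n=c_{n-1}\ \text{ off }\operatorname{supp}\chi_n .$$
This is a $C^r$ map satisfying the required distance bound.

The formula shows that $c_n$ is regular on every open set where $\chi_n=1$, and on every open set where $c_{n-1}$ is regular. By local finiteness the sequence $(c_n)$ is locally eventually constant. Its limit $c$ proves the claim.

### Step 3: the new charts

Fix $x_0\in X$. Choose $n$ with $\chi_n=1$ near $x_0$, and put $\psi=\psi_n$. For $x$ near $x_0$, both $x$ and $c(x)$ lie in $V_n$. Consider the $E_1$-valued map
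$$f(x)=d\psi(c(x))\,\Lambda(c(x),x).$$

Since $\Lambda$ is a fibre-preserving diffeomorphism, its derivative in the second variable is invertible. Since $dc(x_0)$ has finite rank, $df(x_0)$ is an isomorphism plus a finite-rank operator. So it is Fredholm of index zero.

By density, $E_2$ contains a finite-dimensional complement of the image of $df(x_0)$. Project onto the kernel of $df(x_0)$ and map this kernel isomorphically to that complement. This gives a finite-rank operator $K\in\mathcal L(E_1,E_2)$ such that $df(x_0)+K\,d\psi(x_0)$ is invertible. By the inverse function theorem on level one,
$$\Psi(x)=d\psi(c(x))\,\Lambda(c(x),x)+K\psi(x) \tag{7}$$
is a $C^r$ chart near $x_0$. It is a two-level $C^r$ map, by its formula.

Its inverse $G$ is also two-level $C^r$. Indeed, (7) gives
$$\big(c(Gz),Gz\big)=\Lambda^{-1}(T\psi)^{-1}\big(\psi(c(Gz)),\ z-K\psi(Gz)\big).$$
The maps $\psi\circ c\circ G$ and $K\circ\psi\circ G$ are $C^r$ from an open subset of $E_1$ into $E_2$. So for $z\in E_2$ the right side lies in $X_2\times X_2$ and is a $C^r$ function of $z$ on level two.

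Let $\mathcal A'$ consist of the charts (7). We have shown that $\mathcal A\cup\mathcal A'$ is a two-level $C^r$ atlas.

### Step 4: the transition maps

Let $\Psi'$ be a second such chart, with data $\psi',K'$. Eliminating $\Lambda(c(x),x)$ from the two formulas (7) gives
$$\phi(z):=\Psi'\Psi^{-1}(z)=A(z)z+b(z),$$
where
$$A(z)=d(\psi'\psi^{-1})\big(\psi(c(Gz))\big),\qquad b(z)=K'\psi'(Gz)-A(z)K\psi(Gz).$$
The map $c$ is regular and $\psi'\psi^{-1}$ is $C^{r+1}$ on level two. Hence $A$ and $b$ are $C^r$ maps from an open subset of $E_1$ into $\mathcal L(E_2)$ and $E_2$ respectively. Each of their derivatives is therefore $E_1$-locally bounded as a multilinear map on $E_1$.

For $1\le j\le r$ and $z,\eta_i\in E_2$, the Leibniz rule gives
$$d^j\phi(z)\eta=\big(d^jA(z)\eta\big)z+\sum_i\big(d^{j-1}A(z)(\eta_l)_{l\ne i}\big)\eta_i+d^jb(z)\eta .$$
So, $E_1$-locally uniformly,
$$|d^j\phi(z)\eta|_2\le C\Big(\sum_i|\eta_i|_2\prod_{l\ne i}|\eta_l|_1+(1+|z|_2)\prod_l|\eta_l|_1\Big).$$
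For $j=2$ this is (1), because the term $|\eta_1|_1|\eta_2|_1$ is absorbed by the sum. For every $j$ it implies $(B_j)$. By Lemma 1, $\phi$ is trace-tame of order $r-1$. ∎

## 7. Proof of Corollary D

The first assertion follows from Theorems A and C, with $k=r-1$.

For the second, take any of the stated atlases. We check that its path space $\mathcal P$ is separable and metrizable. It is second countable, because countably many charts of $X$ and rational data in §4.2 suffice to cover it, and $W$ is separable.

It is also a regular space. Since $\mathcal C$ is metrizable, each $u\in\mathcal P\cap\mathcal C'$ has a closed neighbourhood $N\subset\mathcal C'$ in $\mathcal C$. The sets $N\cap\Theta^{-1}(B)$, with $B$ a small closed ball in $W$ about $\Theta(u)$, are closed in $\mathcal P$ and form a neighbourhood base at $u$. By Urysohn's theorem, $\mathcal P$ is metrizable.

By §4.2, $\mathcal C$ is a topological Banach manifold. A weak homotopy equivalence between metrizable Banach manifolds is a homotopy equivalence [Pa]. Hence $\mathcal P\simeq\mathcal C$, and $\mathcal C$ does not depend on the atlas.

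Finally, homotopy equivalent separable metrizable $C^\infty$ manifolds modelled on the infinite-dimensional separable Hilbert space are diffeomorphic [BK, EE]. ∎

The word "diffeomorphic" cannot be replaced by "equal". For $\phi$ as in Theorem B(1), the one-chart atlases $\{\mathrm{id}\}$ and $\{\phi\}$ are tame and are compatible as two-level $C^\infty$ atlases, but they define different sets of paths.

## References

[AMR] R. Abraham, J. E. Marsden, T. Ratiu, *Manifolds, Tensor Analysis, and Applications*, 2nd ed., Springer, 1988.

[AZ] J. Appell, P. P. Zabrejko, *Nonlinear Superposition Operators*, Cambridge University Press, 1990.

[BK] D. Burghelea, N. H. Kuiper, Hilbert manifolds, *Ann. of Math.* 90 (1969), 379–417.

[EE] J. Eells, K. D. Elworthy, Open embeddings of certain Banach manifolds, *Ann. of Math.* 91 (1970), 465–485.

[ET] K. D. Elworthy, A. J. Tromba, Differential structures and Fredholm maps on Banach manifolds, *Proc. Sympos. Pure Math.* 15 (1970), 45–94.

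[FW] U. Frauenfelder, J. Weber, Hilbert manifold structures on path spaces, arXiv:2507.03782.

[FW2] U. Frauenfelder, J. Weber, Towards a Floer theory for Mars II – Floer Hessian field almost extends, arXiv:2606.15511.

[GP] T. Goliński, F. Pelletier, Regulated curves on a Banach manifold and singularities of endpoint map. I, arXiv:2112.14690.

[Kr] N. Krikorian, Differentiable structures on function spaces, *Trans. Amer. Math. Soc.* 171 (1972), 67–82.

[La] S. Lang, *Fundamentals of Differential Geometry*, Springer, 1999.

[Mc] M. C. McCord, Singular homology groups and homotopy groups of finite topological spaces, *Duke Math. J.* 33 (1966), 465–474.

[Pa] R. S. Palais, Homotopy theory of infinite dimensional manifolds, *Topology* 5 (1966), 1–16.

[Pi] M. F. Pinaud, Manifolds of absolutely continuous functions with values in an infinite-dimensional manifold and regularity properties of half-Lie groups, arXiv:2409.06512.

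[PS] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.

[PT] T. Pierron, A. Trouvé, The graded group action framework for sub-riemannian orbit models in shape spaces, arXiv:2406.16930.
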